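\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\TF}{\mathcal T^*\mathcal F}
\newcommand{\CTF}{C^*\mathcal T\mathcal F}
\newcommand{\ii}{\mathrm i}
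\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cl}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\title{On the index formula for maximally hypoelliptic operators:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Mohsen's index formula for $*$-maximally hypoelliptic
differential operators, with arbitrary singular filtrations and vector bundle
coefficients. It does not use holonomy groupoids of singular foliations, their
blowups, a parametrix with parameter, or a stratification of the dual of a
nilpotent group.
\end{abstract}
\tableofcontents

\section*{Introduction}
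Consider a differential operator $D:\Gamma(E)\to\Gamma(F)$ between vector bundles
over a closed manifold $M$. Whenever $D$ and its formal adjoint have finite
dimensional kernels, one would like to compute
\[
 \Ind_a(D)=\dim\ker D-\dim\ker D^*
\]
from a symbol of $D$. Atiyah and Singer \cite{AS68} did this in the elliptic case.
Boutet de Monvel \cite{BdM79} treated Toeplitz operators, and van Erp \cite{vE10}
and Baum and van Erp \cite{BvE14} treated hypoelliptic operators on contact
manifolds.

Androulidakis, Mohsen and Yuncken \cite{AMY22} attached a principal symbol to any
filtration of the Lie algebra of vector fields, however singular. With this
symbol, Mohsen \cite{Moh22} obtained an index formula for all $*$-maximally
hypoelliptic differential operators, Theorem \ref{main} below. His proof rests on
three theories. In this article we prove the same theorem, and replace each of the
three by a direct argument.
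\begin{enumerate}
\item The formula involves the inverse of a localized Connes--Thom map $\mu$. In
\cite{Moh22}, $\mu$ is inverted by stratifying the space of coadjoint orbits
\cite{Ped89}, using the structure of the $C^*$-algebra of each stratum
\cite{BBL17}, and identifying $\mu$ on each stratum with a Bott map. We show
instead that a mapping cone has zero $K$-theory, so that no map has to be
identified. Once the central character is fixed, the cone either comes from a
smaller group or is the crossed product by $\R$ of such a cone.
\item The comparison with the Atiyah--Singer map is made in \cite{Moh22} with the
$C^*$-algebra of the blowup \cite{Moh21} of the holonomy groupoid \cite{AS09} of a
singular foliation. We only need an upper bound for the norm of an average of
flows. We obtain it on $C(M)$ from a weak-$*$ limit, and pass to $L^2M$ by taking
powers. The comparison is then an interchange of two limits for one matrix valued
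function.
\item The symbol is related to $\Ind_a(D)$ in \cite{Moh22} through a parametrix in
a pseudodifferential calculus with parameter. We use the a priori estimate for $D$
and a mollifier.
\end{enumerate}

From \cite{AMY22} we take only what gives the formula a meaning: the invariance of
the characteristic set, the Sobolev scale, and the existence of the class of the
symbol. These are recalled in Section \ref{sec:setting}. Besides standard
$C^*$-algebra theory, the other inputs are the facts (K1)--(K3) on the orbit
method listed in Section \ref{sec:thom}, Connes's Thom isomorphism for
$\R$-actions, and Connes's description of the classical index map. No result
proved in \cite{Moh22} or \cite{Moh21} is used.

Several ideas are borrowed. The two-parameter rescaling of vector fields is
Mohsen's, following Connes \cite{Con94} and van Erp. Averages of flows are basic
objects in \cite{AS09,AMY22}. The bound of Theorem \ref{thm:quant} also follows
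from the computation of fibers in \cite{AMY22,Moh21}, and the limit subspaces in
our proof of it are the points of Mohsen's blowup. Lemma \ref{lem:lift} is a form
of Rothschild--Stein lifting \cite{RS76}, and the use of powers and polynomial
growth goes back to Hulanicki \cite{Hul72}. Lemma \ref{lem:calculus} is modelled
on Higson's proof in the elliptic case \cite{Hig93}, see also \cite{Tro00}. The
induction in Section \ref{sec:thom} combines Kirillov's reduction \cite{Kir62}
with a fiberwise principle of the kind used in \cite{CEN03,Dad09}. For the
Connes--Thom map on flat orbits see \cite{GK22}, and for a recent approach to the
regularity theorem of \cite{AMY22} see \cite{Moh26}.

\paragraph{Structure of the paper.}
\begin{itemize}
\item In Section \ref{sec:setting}, we fix notation and state the formula.
\item In Section \ref{sec:thom}, we define $\mu$ and show that it is bijective.
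\item In Section \ref{sec:quant}, we estimate averages of flows.
\item In Section \ref{sec:proof}, we deduce Theorem \ref{main}.
\end{itemize}

\section{Characteristic set and index formula}\label{sec:setting}
\paragraph{Setting.}
We fix a closed manifold $M$ of positive dimension with a smooth positive density,
and finitely generated modules of vector fields
$\cF^1\subseteq\cdots\subseteq\cF^N=\cX(M)$ such that
$[\cF^i,\cF^j]\subseteq\cF^{i+j}$ for $i+j\le N$. Vector bundles are Hermitian,
and $\cK=\cK(L^2M)$.

Choose finitely many generators of each $\cF^i$ and give them weight $i$. Let $\fg$
be the free Lie algebra on all these generators, divided by the elements of weight
$>N$. Fix a homogeneous basis $e_1,\dots,e_m$ of $\fg$, with weights $d_j\ge1$.
Evaluating Lie words sends $e_j$ to a vector field $X_j\in\cF^{d_j}$. The $X_j$
generate $\cX(M)$, and the linear map $e_j\mapsto X_j$ sends $[e_i,e_j]$ to
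$[X_i,X_j]$ if $d_i+d_j\le N$. For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ we put
$|\alpha|=\sum_i d_{\alpha_i}$ and $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_l}$, and
similarly for other families of operators.

For $s\in[0,1]$, let $G_s$ be $\fg$ with the Baker--Campbell--Hausdorff law
$Y\cdot W=Y+W+\frac s2[Y,W]+\cdots$ of the bracket $s[\cdot,\cdot]$, and let
$G=G_1$. Lebesgue measure is a bi-invariant Haar measure on each $G_s$. We write
$\pi^s_\xi$ for the irreducible representation of $G_s$ attached to $\xi\in\fg^*$
by the orbit method. In particular $\pi^0_\xi(Y)=e^{\ii\xi(Y)}$.

\paragraph{Characteristic set.}
For $t\in(0,1]$, define $\iota_t:T^*M\to M\times\fg^*$ by
$\iota_t(x,\eta)=(x,\xi)$, where $\xi(e_j)=t^{d_j}\eta(X_j(x))$. The closure of
$\bigcup_t\iota_t(T^*M)\times\{t\}$ in $M\times\fg^*\times[0,1]$ has the form
\[
 \cZ=T^*M\times(0,1]\ \sqcup\ \TF\times\{0\}.
\]
This defines the characteristic set $\TF\subseteq M\times\fg^*$. It is closed, and
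invariant under scalar multiplication and the coadjoint action \cite{AMY22}.
(In \cite{Moh22} this set is first described with the osculating groups, which are
quotients of $G$. The terms of the formula are defined there after pulling back to
$G$, as we do here.)

Let $\cS=C_c^\infty(M\times\fg)$ and $f_x=f(x,\cdot)$. Convolution in $G_s$ at each
$x$ and the involution $f^*(x,Y)=\overline{f(x,-Y)}$ make $\cS$ a $*$-algebra. Let
$\cA_s$ be its Hausdorff completion for
\[
 \norm f_s=\sup_{(x,\xi)\in\TF}\norm{\pi_\xi^s(f_x)}.
\]
By definition, $\CTF=\cA_1$. For $s>0$, the map
$f\mapsto f^{(s)}$, where $f^{(s)}(x,Y)=s^{-m}f(x,Y/s)$, identifies $\cA_s$ with
$\cA_1$. The Fourier transform $\hat f(x,\xi)=\pi^0_\xi(f_x)$ identifies $\cA_0$
with $C_0(\TF)$.

\paragraph{Maximal hypoellipticity.}
We embed $E$ and $F$ isometrically in trivial bundles, on which vector fields act
componentwise, and extend operators by zero on the orthogonal complements. The
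space $\Diff^k_\cF(M,E,F)$ of operators of order $\le k$ consists of the operators
$\Gamma(E)\to\Gamma(F)$ of the form
\begin{equation}\label{eq:D}
 D=\sum_{|\alpha|\le k}a_\alpha X_\alpha ,
\end{equation}
with smooth matrices $a_\alpha$. Commuting a function with $X_\alpha$ gives terms of
lower order. So we may, and do, take $a_\alpha\in\Gamma(\mathrm{Hom}(E,F))$ for
$|\alpha|=k$.

The Sobolev spaces $H^\tau_\cF$, $\tau\in\R$, of \cite{AMY22} form a decreasing
scale with $H^0_\cF=L^2$ and $\bigcap_\tau H^\tau_\cF=C^\infty$. An operator of
order $\le k$ maps $H_\cF^{\tau+k}$ to $H_\cF^\tau$. It is \emph{maximally
hypoelliptic} if, for all $\tau$ and all distributional sections $u$,
\begin{equation}\label{eq:MH}
 Du\in H^\tau_\cF\ \Longrightarrow\ u\in H^{\tau+k}_\cF.
\end{equation}
It is \emph{$*$-maximally hypoelliptic} if \eqref{eq:MH} holds for both $D$ and
$D^*$.

\paragraph{Principal symbol.}
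Let $\ell_Yf(x,W)=f(x,(-Y)\cdot W)$ be left translation in $G$, and
$L_j=\frac{d}{dr}\big|_{r=0}\ell_{re_j}$. Then $\pi(L_jf_x)=d\pi(e_j)\pi(f_x)$ in
every unitary representation $\pi$. The principal symbol $\sigma^k(D)$ is the
closure of $\sum_{|\alpha|=k}a_\alpha L_\alpha$, as an unbounded operator from the
Hilbert module $\Gamma(E)\otimes_{C(M)}\cA_1$ to $\Gamma(F)\otimes_{C(M)}\cA_1$.
It is shown in \cite{AMY22} that $\sigma^k(D)$ is independent of the presentation
\eqref{eq:D}, and that for $*$-maximally hypoelliptic $D$ it is a regular operator
with Fredholm bounded transform (Theorems B and 3.47, in the numbering quoted in
\cite{Moh22}). Its index is the class $[\sigma^k(D)]\in K_0(\CTF)$.

\paragraph{Index formula.}
The formula involves three maps. Each is the excision map of a $C^*$-algebra over
$[0,1]$, a notion recalled in Section \ref{sec:thom}.
\begin{itemize}
\item The map $\mu:K^0(\TF)\to K_0(\CTF)$ comes from the family $(\cA_s)$.
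\item The map $\Ex:K^0(\TF)\to K^0(T^*M)$ comes from $C_0(\cZ)$.
\item The Atiyah--Singer map $\Ind_{AS}:K^0(T^*M)\to K_0(\cK)=\Z$ comes, by
\cite[II.5, Lemma 6]{Con94}, from the $C^*$-algebra of the ordinary tangent
groupoid $M\times M\times(0,1]\sqcup TM\times\{0\}$. Here $(x,y,s)$ approaches the
vector $\lim(y-x)/s$, and Fourier transforms use $e^{\ii\eta(v)}$, so that a vector
field $X$ has symbol $\ii\eta(X)$.
\end{itemize}

\begin{thmx}[Mohsen \cite{Moh22}]\label{main}
The map $\mu$ is bijective, and every $*$-maximally hypoelliptic
$D\in\Diff^k_\cF(M,E,F)$ satisfies
\[
 \Ind_a(D)=\Ind_{AS}\circ\Ex\circ\mu^{-1}([\sigma^k(D)]).
\]
\end{thmx}

\section{Localized Connes--Thom isomorphism by induction}\label{sec:thom}
\paragraph{Excision map.}
Let $B$ be a $C([0,1])$-algebra, trivialized over $(0,1]$. The kernel of
$\ev_0:B\to B_0$ is a cone, so $K_*(\ev_0)$ is invertible. The excision map of $B$
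is $K_*(\ev_1)K_*(\ev_0)^{-1}$.

We will compute it as follows. An \emph{almost idempotent} over a $C^*$-algebra $A$
is a matrix $q=\Pi+a$, with $\Pi\in M_n(\C)$ a projection and $a\in M_n(A)$, such
that $\norm{q^2-q}<\frac14$. Its spectrum misses the line
$\operatorname{Re}z=\frac12$, so it has a class
\[
 \cl q=[1_{\operatorname{Re}z>1/2}(q)]-[\Pi]\in K_0(A).
\]
This class is natural in $A$ and constant along continuous paths of almost
idempotents. If $b\in M_n(B)$ and $\Pi+b_0$ is an almost idempotent, then
\begin{equation}\label{eq:rule}
 \text{the excision map sends }\cl{\Pi+b_0}\text{ to }\cl{\Pi+b_\eps}
 \text{ for all small }\eps>0,
\end{equation}
where $B_\eps$ is identified with $B_1$. Indeed, by upper semicontinuity of the
norm, $\Pi+b$ is an almost idempotent over $B_{|[0,\eps]}$, and its class is the
unique lift of $\cl{\Pi+b_0}$ to $K_0(B_{|[0,\eps]})$.

\paragraph{Orbit method.}
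In the rest of this section $\fg$ is any nilpotent Lie algebra, and $M$ may be a
point. Let $C^*\overline G$ be the $C^*$-algebra of the family of groups
$(G_s)_{s\in[0,1]}$. Every irreducible representation of
$C(M)\otimes C^*\overline G$ has the form $\ev_x\otimes\pi^s_\xi$. The orbit method
is compatible with automorphisms and quotients, and has the following properties.
\begin{enumerate}
\item[(K1)] If $Z\subseteq M\times\fg^*$ is closed and $\Ad^*(G)$-invariant, the
representations $\ev_x\otimes\pi_\xi^s$ with $(x,\xi)\in Z$ and $s\in[0,1]$ form a
closed subset of the spectrum \cite[Chapter 3, Theorem 1]{LL94}.
\item[(K2)] If $\fh$ is an ideal of codimension one and $Y\notin\fh$, the
restriction of $\pi_\xi$ to $\exp\fh$ is either $\pi_{\xi|\fh}$ or the direct
integral over $r\in\R$ of the conjugates of $\pi_{\xi|\fh}$ by $\exp(rY)$
\cite[Section 2.5]{CG90}.
\item[(K3)] If $H=\exp\fh$ is a connected subgroup, the representation of $G$ on
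$L^2(H\backslash G)$ is a direct integral of representations $\pi_\xi$ with
$\xi\in\fh^\perp$ \cite{Kir62,CGG87}.
\end{enumerate}

\paragraph{Vanishing of the cone.}
For $Z$ as in (K1), let $\bar I_Z$ be the quotient of $C(M)\otimes C^*\overline G$
whose irreducible representations are those listed in (K1). Let
$J_Z=C_0([0,1))\bar I_Z$ be the kernel of $\ev_1$. For $Z=\TF$, the fibers of
$\bar I_Z$ are the algebras $\cA_s$, the maps $f\mapsto f^{(s)}$ trivialize it over
$(0,1]$, and $\mu$ is defined as its excision map. So the following theorem implies
that $\mu$ is bijective. For the induction it matters that $Z$ need not be
invariant under dilations.

\begin{theorem}\label{thm:cone}
For every closed invariant $Z\subseteq M\times\fg^*$, one has $K_*(J_Z)=0$.
\end{theorem}

We begin with a well-known principle.

\begin{lem}\label{lem:bisect}
Let $X$ be a locally compact subset of a Euclidean space, and $A$ a
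$C_0(X)$-algebra. If $K_*(A_y)=0$ for all $y\in X$, then $K_*(A)=0$.
\end{lem}
\begin{proof}
Embedding $X$ in a cube only adds zero fibers. By treating one coordinate at a
time, we may assume $X=[0,1]$. If a closed interval $I$ is cut into halves
$I',I''$, then $K_*(A_{|I})=K_*(A_{|I'})\oplus K_*(A_{|I''})$ by Mayer--Vietoris.
A nonzero class would therefore stay nonzero on a nested sequence of intervals $I$
shrinking to a point $y$. This contradicts
$\varinjlim K_*(A_{|I})=K_*(A_y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We use induction on $\dim\fg$. The center $\fz$ of $\fg$ is central in every $G_s$,
and $\pi^s_\xi$ restricts to $e^{\ii\xi}$ on it. So $J_Z$ is a
$C_0(M\times\fz^*)$-algebra, and its fiber at $(x,\zeta)$ is the algebra $J$ of the
closed invariant set $\{\xi:(x,\xi)\in Z,\ \xi_{|\fz}=\zeta\}$. By Lemma
\ref{lem:bisect}, we may assume that $M$ is a point, that $Z\ne\emptyset$, and that
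$\xi_{|\fz}=\zeta$ for all $\xi\in Z$. There are three cases.

If $\fg$ is abelian, then $Z$ is a point and $J_Z=C_0([0,1))$ is contractible.

If $\ker\zeta\ne0$, then all the representations $\pi_\xi^s$ with $\xi\in Z$ are
trivial on $\ker\zeta$. Thus $J_Z$ is unchanged when $\fg$ is replaced by
$\fg/\ker\zeta$, and the induction hypothesis applies.

Otherwise, $\fg$ is not abelian and $\zeta$ is injective. Choose $W\notin\fz$ with
$[W,\fg]\subseteq\fz$, and put $\theta=\zeta([W,\cdot])\in\fg^*$. This form is
nonzero, and it vanishes on $[\fg,\fg]$ by the Jacobi identity. Hence
$\fh=\ker\theta$ is an ideal of codimension one. Since $(\ad W)^2=0$,
\[
 \Ad^*(\exp rW)\xi=\xi-r\theta,\qquad \xi\in Z,\ r\in\R.
\]
So $Z$ is the full preimage of a closed $G$-invariant set $Z'\subseteq\fh^*$.

Choose $Y\notin\fh$. The decompositions $G_s=H_s\rtimes\R Y$ depend smoothly on $s$
and give $C^*\overline G=C^*\overline H\rtimes\R$, where $r\in\R$ acts on $H_s$ by
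$e^{rs\ad Y}$. This action descends to $\bar I_{Z'}$. The representation
$\pi_\xi^s$ factors through $\bar I_{Z'}\rtimes\R$ exactly when its restriction to
$H_s$ factors through $\bar I_{Z'}$. By (K2) and the invariance of $Z'$, this means
$\xi_{|\fh}\in Z'$, that is, $\xi\in Z$. Two quotients of a $C^*$-algebra with the
same irreducible representations are equal, so $\bar I_Z=\bar I_{Z'}\rtimes\R$. As
the action is $C([0,1])$-linear, $J_Z=J_{Z'}\rtimes\R$. Connes's Thom isomorphism
$K_*(A\rtimes\R)\simeq K_{*+1}(A)$ \cite{Con81} and the induction hypothesis now
give $K_*(J_Z)=0$.
\end{proof}

\begin{ex}
If $Z$ is a two dimensional orbit of the three dimensional Heisenberg group, then
$Z'$ is a line and $J_Z=C_0(\R\times[0,1))\rtimes\R$. Here the theorem gives the
Bott isomorphism $K^*(\R^2)\simeq K_*(\cK(L^2\R))$.
\end{ex}

\section{Quantization by flows}\label{sec:quant}
\paragraph{Averages of flows.}
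We return to the setting of Section \ref{sec:setting}. For
$\lambda=(t,s)\in[0,1]^2$ and $Y=\sum Y_je_j\in\fg$, put
\[
 V_j=st^{d_j}X_j,\qquad V(Y)=\sum_jY_jV_j,\qquad U_Yu=u\circ\exp V(Y),
\]
where $\exp$ is the time one flow. We write $V^\lambda$ when $\lambda$ has to be
shown. For $f\in\cS$, define
\[
 Q_\lambda(f)u(x)=\int_\fg f(x,Y)\,u(\exp(V(Y))x)\,dY.
\]
We denote by $\norm\cdot$ and $\norm\cdot_\infty$ the operator norms on $L^2M$ and
on $C(M)$. For $Y$ in a compact set $K$, the $U_Y$ are bounded in both norms,
uniformly in $\lambda$. So, for $f$ supported in $M\times K$,
\begin{equation}\label{eq:crude}
 \norm{Q_\lambda(f)}+\norm{Q_\lambda(f)}_\infty\le C_K\sup|f|.
\end{equation}

\paragraph{Lifting.}
If $d_i+d_j\le N$, then $[V_i,V_j]=sV([e_i,e_j])$. Otherwise $[e_i,e_j]=0$. In that
case we write $[X_i,X_j]=\sum_lb_{ij}^lX_l$ with smooth $b_{ij}^l$, and get
$[V_i,V_j]=\sum_lst^{d_i+d_j-d_l}b^l_{ij}V_l$, where every exponent of $t$ is
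positive. Hence there is a smooth matrix $c(x,Y,\lambda)$ such that
\begin{equation}\label{eq:bracket}
 [V(Y),V_j]=\sum_lc_{lj}V_l,\qquad c=s\ad Y\quad\text{when }st=0.
\end{equation}

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item There is a smooth matrix $A(x,Y,\lambda)$ with
$U_YV_jU_{-Y}=\sum_lA_{lj}V_l$.
\item Let $\Omega\subseteq\fg$ be bounded and open. For $st$ small enough, there
are vector fields $R_j^{x,\lambda}$ on $\Omega$, smooth in $(x,Y,\lambda)$, such
that for all $u\in C^\infty(M)$ the function $\tilde u(x,Y)=U_Yu(x)$ satisfies
\begin{equation}\label{eq:lift}
 V_j\tilde u=R_j\tilde u.
\end{equation}
Here $V_j$ acts on $x$ and $R_j$ on $Y$. When $st=0$, $R_j$ is the right invariant
vector field of $G_s$ generated by $e_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v_j(r)$ be the value at $x$ of the vector field $U_{rY}V_jU_{-rY}$. By
\eqref{eq:bracket}, $v_j'=\sum_lc_{lj}(r)v_l$, where
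$c(r)=c(\exp(rV(Y))x,Y,\lambda)$. Let $A(r)$ solve $A'=Ac$ with $A(0)=1$. By
uniqueness of solutions, $v_j(r)=\sum_lA_{lj}(r)V_l(x)$, which proves the first
claim. With $\Theta=\int_0^1A(r)\,dr$, Duhamel's formula gives
\[
 \partial_{Y_j}U_Y=\int_0^1U_{rY}V_jU_{(1-r)Y}\,dr=\sum_l\Theta_{lj}V_lU_Y.
\]
When $st=0$, the matrix $\Theta=\int_0^1e^{rs\ad Y}dr$ is the differential of the
exponential map of $G_s$ in the right trivialization, and it is unipotent. So
$\Theta$ is invertible on $M\times\overline\Omega$ for small $st$, and we take
$R_j=\sum_l(\Theta^{-1})_{lj}\partial_{Y_l}$.
\end{proof}

Fix $f\in\cS$, and let $st>0$ be small. The $V_j$ span $TM$, so \eqref{eq:lift}
shows that $Y\mapsto\exp(V(Y))x$ is a submersion near the support of $f_x$. Thus
$Q_\lambda(f)$ has a smooth kernel, depending smoothly on $\lambda$. In particular
it is compact and norm continuous in $\lambda$. Integrating \eqref{eq:lift} by
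parts gives
\begin{equation}\label{eq:inter}
 V_jQ_\lambda(f)=Q_\lambda(L_j^\lambda f),\qquad
 L_j^\lambda f=V_jf-\operatorname{div}_Y(fR_j).
\end{equation}
The differential operator $L^\lambda_j$ is smooth in $\lambda$ up to $st=0$. At
$\lambda=(0,s)$ it equals $-R_j$, the generator of left translation by $e_j$ in
$G_s$. In particular $L_j^{(0,1)}=L_j$.

\paragraph{The norm estimate.}
\begin{theorem}\label{thm:quant}
Let $s_0\in[0,1]$, let $*$ denote convolution in $G_{s_0}$, and let $f,g\in\cS$. As
$\lambda\in(0,1]^2$ tends to $\lambda_0=(0,s_0)$,
\begin{gather}
 \norm{Q_\lambda(f)^*-Q_\lambda(f^*)}\to0,\qquad
 \norm{Q_\lambda(f)Q_\lambda(g)-Q_\lambda(f*g)}\to0,\label{eq:mult}\\
 \nu(f):=\limsup\norm{Q_\lambda(f)}\le\norm f_{s_0}.\label{eq:norm}
\end{gather}
\end{theorem}
In other words, $Q$ induces a $*$-homomorphism from $\cA_{s_0}$ to the
$C^*$-algebra of bounded families of operators, modulo the families tending to $0$
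at $\lambda_0$. The theorem therefore also holds for matrices over $\cS$.

\begin{proof}
\emph{Step 1: adjoints and products.} A change of variables shows that
$Q_\lambda(f)^*$ is $Q_\lambda$ applied to
$j(x,Y)\overline{f(\exp(V(Y))x,-Y)}$, where $j$ is the Jacobian of $\exp V(Y)$.
This function tends uniformly to $f^*$, because $V^{\lambda_0}=0$. By
\eqref{eq:crude}, the first limit in \eqref{eq:mult} holds for both $\norm\cdot$
and $\norm\cdot_\infty$.

Let $\ell_Y$ now be left translation in $G_{s_0}$. By \eqref{eq:inter},
\[
 \frac d{dr}\,U_{(1-r)Y}Q_\lambda(\ell_{rY}g)
 =U_{(1-r)Y}\,Q_\lambda\Big(\sum_jY_j(L_j^{\lambda_0}-L_j^\lambda)\ell_{rY}g\Big).
\]
Integrating over $r\in[0,1]$ and using \eqref{eq:crude}, we get
$\norm{U_YQ_\lambda(g)-Q_\lambda(\ell_Yg)}\to0$, uniformly for bounded $Y$.
Multiplying on the left by $f(\cdot,Y)$ and integrating over $Y$ gives the second
limit. Hence $\nu$ is a $C^*$-seminorm, and it suffices to prove \eqref{eq:norm}
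for $f=f^*$.

\emph{Step 2: an $L^1$ bound.} For a connected subgroup $H=\exp\fh$ of $G_{s_0}$,
put $g^H(Hy)=\int_Hg(hy)\,dh$. We normalize the invariant measure on
$H\backslash G_{s_0}$ so that $\int g^H=\int g$. We claim that for each $f=f^*$
there are $x$ and $H$ such that
\begin{equation}\label{eq:L1}
 \{x\}\times\fh^\perp\subseteq\TF,\qquad \nu(f)\le\norm{f_x^H}_{L^1}.
\end{equation}
By Schur's test,
$\norm{Q_\lambda(f)}^2\le\norm{Q_\lambda(f)}_\infty\norm{Q_\lambda(f)^*}_\infty$.
So $\nu(f)\le\limsup\norm{Q_\lambda(f)}_\infty$ by Step 1. Choose
$\lambda_n=(t_n,s_n)\to\lambda_0$, points $x_n\in M$, and smooth functions $u_n$
with $|u_n|\le1$, such that $\nu(f)\le\lim|Q_{\lambda_n}(f)u_n(x_n)|$. Put
\[
 w_n(Y)=u_n(\exp(V^{\lambda_n}(Y))x_n),\qquad
 \fk_n=\{W\in\fg:V^{\lambda_n}(W)(x_n)=0\}.
\]
After passing to a subsequence, $x_n\to x$, $w_n\to w$ weak-$*$ in
$L^\infty(\fg)$, and $\fk_n\to\fk$ in the Grassmannian of $\fg$. Then $|w|\le1$ and
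$\nu(f)\le|\int f_xw|$. Since
$\{x_n\}\times\fk_n^\perp=\iota_{t_n}(T^*_{x_n}M)$, we have
$\{x\}\times\fk^\perp\subseteq\TF$.

By \eqref{eq:lift}, on any bounded open set and for large $n$, one has
$\sum_jW_jR_j^{x_n,\lambda_n}w_n=0$ for all $W\in\fk_n$. The coefficients of the
$R_j$ converge in $C^\infty$. So, as a distribution, $w$ is annihilated by the
right invariant vector fields generated by $\fk$, and hence by their brackets. Let
$\fh$ be the subalgebra generated by $\fk$ in the Lie algebra of $G_{s_0}$. Then
$w$ is invariant under left translation by $H$, so
$|\int f_xw|\le\norm{f_x^H}_{L^1}$. As $\fh^\perp\subseteq\fk^\perp$, this proves
\eqref{eq:L1}.

\emph{Step 3: taking powers.} Let $f=f^*$ be supported in $M\times K$, with $K$ a
compact symmetric neighbourhood of $0$. Apply \eqref{eq:L1} to the convolution
power $f^l$. This gives $x$ and $H$, both depending on $l$. Let $\rho$ be the
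representation on $L^2(H\backslash G_{s_0})$. The function $(g*f_x)^H$ is the image
of $g^H$ under the transpose of $\rho(f_x)$, and
$\norm{\rho(f_x)}\le\norm f_{s_0}$ by (K3). By Cauchy--Schwarz,
\[
 \nu(f)^l=\nu(f^l)\le\norm{(f^l_x)^H}_{L^1}
 \le\vol(H\backslash HK^l)^{1/2}\,\norm{f_x^H}_{L^2}\,\norm f_{s_0}^{l-1}.
\]
Let $v>0$ be the measure of $H\cap K^2$ in $H$. If $hy$ and $h'y$ lie in $K$, then
$h'h^{-1}\in K^2$. Hence $|f_x^H|\le v\sup|f|$, and
$\norm{f_x^H}_{L^2}^2\le v\vol(K)\sup|f|^2$. On the other hand
$(1_{K^{l+2}})^H\ge v$ on $H\backslash HK^l$, so
$v\vol(H\backslash HK^l)\le\vol(K^{l+2})$. The factor $v$ cancels, and
\[
 \nu(f)^l\le\sup|f|\,\big(\vol(K)\vol(K^{l+2})\big)^{1/2}\,\norm f_{s_0}^{l-1}.
\]
Nilpotent Lie groups have polynomial growth. Taking $l$-th roots and letting
$l\to\infty$ gives \eqref{eq:norm}.
\end{proof}

\section{Proof of the index formula}\label{sec:proof}
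Let $\fA=C_b((0,1],\cK)/C_0((0,1],\cK)$. An element of $\fA$ is determined by a
family defined for small $t$. By Theorem \ref{thm:quant} with $s_0=1$, the
operators $Q_t=Q_{(t,1)}$ define a $*$-homomorphism $Q:\cA_1\to\fA$.

The ideal $C_0((0,1],\cK)$ is contractible, so $K_0(\fA)=K_0(C_b((0,1],\cK))$.
Evaluation at $t$ thus gives a map $K_0(\fA)\to K_0(\cK)=\Z$, independent of $t$.
It sends the class of an almost idempotent $(q_t)$ to $\cl{q_{t_0}}$ for all small
$t_0$, as one sees from the lift $q_{\min(t,t_0)}$. Composing with $K_0(Q)$, we
obtain
\[
 \Ind_\cF:K_0(\CTF)\to\Z.
\]
Since $\mu$ is bijective by Theorem \ref{thm:cone}, Theorem \ref{main} follows from
the two identities
\begin{equation}\label{eq:two}
 \Ind_\cF([\sigma^k(D)])=\Ind_a(D),\qquad \Ind_\cF\circ\mu=\Ind_{AS}\circ\Ex.
\end{equation}

\paragraph{The analytic index.}
If $k=0$, then $D$ is a bundle map. Applying \eqref{eq:MH} to Dirac masses shows
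that $D$ and $D^*$ are injective on every fiber. So $D$ and $\sigma^0(D)$ are
invertible, and the first identity reads $0=0$. Assume from now on that $k\ge1$. In
this paragraph $s=1$.

Let $p$ be the projection onto $E\oplus F\subseteq M\times\C^n$, and let
$\gamma=\operatorname{diag}(1,-1)$ be the constant grading of $\C^n$ given by the
two trivial bundles containing $E$ and $F$. Put
\[
 \DD=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad D_t=t^k\DD,\qquad
 T=\begin{pmatrix}0&\sigma^k(D)^*\\\sigma^k(D)&0\end{pmatrix}.
\]
The operator $T$ is regular and self-adjoint on $p\cA_1^n$. Adding \eqref{eq:D} to
its adjoint gives a presentation $\DD=\sum_{|\alpha|\le k}b_\alpha X_\alpha$. Let
$\sigma=\sum_{|\alpha|=k}b_\alpha L_\alpha$. The $L_j$ are skew-symmetric, and
$X_j+X_j^*$ has order $0$, so $T=\sigma$ on $p\cS^n$. Since
$D_t=\sum t^{k-|\alpha|}b_\alpha V_\alpha$, \eqref{eq:inter} and \eqref{eq:crude}
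give
\begin{equation}\label{eq:symbol}
 \lim_{t\to0}\norm{D_tQ_t(f)-Q_t(\sigma f)}=0,\qquad f\in M_n(\cS).
\end{equation}

By \eqref{eq:MH}, an $L^2$ solution of $\DD u=\pm\ii u$ is smooth, and therefore
zero. So $\DD$ is essentially self-adjoint on $L^2(M,E\oplus F)$, and we replace it
by its closure. Functions of $\DD$ and of $T$ are extended by zero on the range of
$1-p$.

\begin{lem}\label{lem:bernstein}
For every word $\alpha$ and every $\phi\in C_c(\R)$, the operators
$V_\alpha\phi(D_t)$ are bounded uniformly in $t\in(0,1]$.
\end{lem}
\begin{proof}
By \eqref{eq:MH}, the domain of $\DD^l$ lies in $H^{kl}_\cF$. So the range of
$\phi(D_t)$ consists of smooth sections. Also, by the closed graph theorem, every
operator $P$ of order $\le kl$ satisfies
$\norm{Pu}\le C(\norm{\DD^lu}+\norm u)$ on that domain. Let
$S=X_\alpha^*X_\alpha$, and let $u$ be a unit vector in the range of $\phi(D_t)$.
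Jensen's inequality for the Friedrichs extension of $S$, followed by the estimate
for $P=S^k$, gives
\[
 \norm{X_\alpha u}^{2k}=\langle Su,u\rangle^k\le\langle S^ku,u\rangle
 \le C(\norm{\DD^{2|\alpha|}u}+1)\le C't^{-2k|\alpha|}.\qedhere
\]
\end{proof}

Words with one letter and Rellich's lemma show that $\phi(D_t)$ is compact. So
$\Phi(\phi)=(\phi(D_t))_t$ defines a $*$-homomorphism $\Phi:C_0(\R)\to M_n(\fA)$.

\begin{lem}\label{lem:calculus}
If $\phi\in C_c(\R)$ and $\phi(T)\in M_n(\cA_1)$, then $Q(\phi(T))=\Phi(\phi)$.
\end{lem}
\begin{proof}
Let $h_\eps\in M_n(\cS)$ be the product of $p$ with a smooth even probability
density on $\fg$ supported in $|Y|\le\eps$. We first show that, for every
$\chi\in C_c(\R)$, as $\eps\to0$,
\begin{equation}\label{eq:moll}
 Q(h_\eps)\Phi(\chi)\to\Phi(\chi),\qquad
 Q(\sigma h_\eps)\Phi(\chi)\to\Phi(z\chi),
\end{equation}
where $z$ is the coordinate on $\R$. For $P=p$ and for $P=D_t$,
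\[
 P(U_Y-1)\chi(D_t)=\int_0^1U_{rY}\,(U_{-rY}PU_{rY})\,V(Y)\chi(D_t)\,dr.
\]
By Lemma \ref{lem:lift}(1), $U_{-rY}PU_{rY}$ is a combination of finitely many
words $V_\alpha$, with coefficients bounded uniformly in $t$, $r$ and $|Y|\le1$. By
Lemma \ref{lem:bernstein}, the integral has norm $O(|Y|)$, uniformly in $t$.
Averaging over $Y$ and using \eqref{eq:symbol} proves \eqref{eq:moll}.

Next we show that
\begin{equation}\label{eq:module}
 Q(\omega(T)a)=\Phi(\omega)Q(a),\qquad \omega\in C_0(\R),\ a\in pM_n(\cA_1).
\end{equation}
The functions $\omega$ with this property form a closed subalgebra, so it suffices
to take $\omega=(z\pm\ii)^{-1}$. Let $y$ be the difference of the two sides. As $T$
is self-adjoint,
\[
 \big((\sigma\mp\ii)h_\eps\big)^*\,\omega(T)a=h_\eps^*\,a.
\]
Apply $Q$, multiply on the left by $\Phi(\chi\omega)$, and let $\eps\to0$. The
adjoints of the limits \eqref{eq:moll} give $\Phi(\chi)y=0$ for all
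$\chi\in C_c(\R)$. On the other hand, \eqref{eq:symbol} gives
$Q(f)=\Phi(\omega)Q((\sigma\pm\ii)f)$ for $f\in pM_n(\cS)$. By density, $y$ lies in
the closure of $\Phi(\omega)M_n(\fA)$. So $\Phi(\chi)y\to y$ as $\chi$ runs through
an approximate unit, and $y=0$.

Finally, take $\omega=\phi$ and $a=h_\eps$ in \eqref{eq:module}. The $h_\eps$ form
a self-adjoint approximate unit of $pM_n(\cA_1)p$, so the left side tends to
$Q(\phi(T))$. The right side tends to $\Phi(\phi)$ by \eqref{eq:moll}.
\end{proof}

\begin{proof}[Proof of the first identity in \eqref{eq:two}]
The bounded transform of $T$ is invertible modulo $pM_n(\cA_1)p$. So there is
$\delta>0$ such that $\phi(T)\in M_n(\cA_1)$ for all continuous $\phi$ supported in
$[-\delta,\delta]$. Let $\psi(z)=\max(-1,\min(1,z/\delta))$. For $S=T$ or $S=D_t$,
put
\[
 q(S)=\tfrac12(1+\gamma)+\big(\psi\sqrt{1-\psi^2}\big)(S)-\gamma\,(1-\psi^2)(S).
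\]
This is a projection, because $S$ anticommutes with $\gamma$. The class
$-\cl{q(S)}$ is the usual formula for the index of the lower left entry of
$\psi(S)$. Moreover $\psi(S)$ is joined to $S(1+S^2)^{-1/2}$ by a segment of odd
Fredholm operators. Hence
\[
 [\sigma^k(D)]=-\cl{q(T)},\qquad \Ind_a(D)=-\cl{q(D_t)}\quad\text{for all }t.
\]
By Lemma \ref{lem:calculus}, $Q$ maps $q(T)$ to $(q(D_t))_t$. The identity follows.
\end{proof}

\paragraph{Interchange of limits.}
It remains to compare $\Ind_\cF$ with the Atiyah--Singer map.

\begin{proof}[Proof of the second identity in \eqref{eq:two}]
Since $\cS$ is dense in $\cA_0$, every $\kappa\in K^0(\TF)$ is the class of an
almost idempotent $\Pi+\hat f$ with $f\in M_n(\cS)$ for some $n$. Fix a small
$\eps>0$. Applying \eqref{eq:rule} to $\bar I_{\TF}$ and to $C_0(\cZ)$ gives
\[
 \mu(\kappa)=\cl{\Pi+f^{(\eps)}},\qquad
 \Ex(\kappa)=\cl{\Pi+\hat f\circ\iota_\eps}.
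\]
By Theorem \ref{thm:quant} with $s_0=0$, if $\eps$ is small enough, the operators
$\Pi+Q_\lambda(f)$ with $\lambda\in(0,\eps]^2$ form a continuous family of almost
idempotents over $\cK$. So the integer
\[
 d=\cl{\Pi+Q_\lambda(f)}
\]
does not depend on $\lambda\in(0,\eps]^2$. We compute it in two ways.

First let $s=\eps$ and $t\to0$. Since $Q_{(t,\eps)}(f)=Q_t(f^{(\eps)})$, the
definition of $\Ind_\cF$ gives $d=\Ind_\cF(\mu(\kappa))$.

Now let $t=\eps$ and $s\to0$. The map
\[
 (x,Y,s)\mapsto\big(x,\exp(sV^{(\eps,1)}(Y))x,s\big)\quad(s>0),\qquad
 (x,Y,0)\mapsto\big(V^{(\eps,1)}(Y)(x),0\big)
\]
is a smooth map into the tangent groupoid of $M$. At $s=0$ it is linear and
surjective in $Y$. So for small $s$ it is a submersion near the support of $f$.
Integrating $f\,dY$ along its fibers, and cutting off in $s$, gives a smooth
compactly supported kernel on the tangent groupoid. For small $s>0$ this kernel is
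that of $Q_{(\eps,s)}(f)$, and at $s=0$ its Fourier transform is
$\hat f\circ\iota_\eps$. By \eqref{eq:rule}, $d=\Ind_{AS}(\Ex(\kappa))$.
\end{proof}

Both identities in \eqref{eq:two} hold, and Theorem \ref{main} is proved.

\end{document}
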